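\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\lm}{\lambda_{\max}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\trans}{^\top}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prob}[theo]{Problem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{con}[theo]{Conjecture}
\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{On the Bipartite Graphs with Maximum First Eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all integers $2\le p\le q$ and $3\le e<pq$ we determine the graphs that
maximize the largest eigenvalue among the noncomplete subgraphs of $K_{p,q}$
with $e$ edges and no isolated vertices. This solves a problem of
Bhattacharya, Friedland and Peled, and decides for every triple $(p,q,e)$
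whether their bipartite analog of the Brualdi--Hoffman conjecture is true. It
follows that the weak form of the conjecture, in which complete bipartite
graphs are not excluded, holds without exception.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper determines how large the first eigenvalue of a bipartite graph can
be when the number of edges is prescribed and the sizes of the two sides are
bounded. For general graphs with a prescribed number of edges, the answer was
conjectured by Brualdi and Hoffman \cite{BH} and established by Rowlinson
\cite{Row}.

All graphs are finite and simple, and $\lm(G)$ is the largest eigenvalue of the
adjacency matrix of $G$. A bipartite graph $G$ with $e$ edges and no isolated
vertices satisfies
\begin{equation}\label{sqrte}
\lm(G)\le\sqrt e,
\end{equation}
with equality exactly when $G$ is complete bipartite
\cite[Proposition~2.1]{BFP}. Let $\cK(p,q,e)$ consist of those subgraphs of
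$K_{p,q}$, not necessarily spanning, that have $e$ edges, have no isolated
vertices, and are not complete bipartite. Bhattacharya, Friedland and Peled
\cite{BFP} posed the following problem and conjecture. (We leave out $e=2$,
where the only graph is a pair of disjoint edges.)

\begin{prob}\label{prob}
Given integers $2\le p\le q$ and $3\le e<pq$, find the \emph{extremal} graphs,
that is, the graphs attaining $\max_{G\in\cK(p,q,e)}\lm(G)$.
\end{prob}

\begin{con}\label{conj}
An extremal graph consists of a complete bipartite graph, one further vertex,
and some edges at that vertex.
\end{con}

The main theorem of \cite{BFP} confirms the conjecture for $e=ab-1$, with $p$
and $q$ in a range depending on $a$ and $b$. Chen, Fu, Kim, Stehr and Watts
\cite{CFKSW} confirmed it for $e=pq-2$, and Liu and Weng \cite{LW} for
$e>pq-p$. Cheng, Fan and Weng \cite{CFW} treated $e=ab\pm1$, and solved the
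problem with no bound on the sides except when $e-1$ and $e+1$ are twin primes.
On the other hand, Cheng, Liu and Weng \cite{CLW} showed that the conjecture is
false when $e=p(q-k)$ with $p>2$, $k\ge1$ and $q>kp+2$. Their examples do not
affect the \emph{weak form} of the conjecture, in which complete bipartite
graphs are allowed to compete. Cheng \cite{Cheng} proved the weak form for
$e\ge pq-q$ and for $p\le5$.

Our main result, Theorem~\ref{main}, solves Problem~\ref{prob} for all $p$, $q$
and $e$. For an integer $h$ with $2\le h<e$, write $e=hl+r$ with $0\le r<h$.
Let $G_{e,h}$ be the chain graph (see \S\ref{sec:prelim}) having on one side
$h$ vertices, with degrees
\begin{equation}\label{rows}
(\underbrace{l+1,\ldots,l+1}_{r},\underbrace{l,\ldots,l}_{h-r})
\ \text{ if } r>0,\qquad
(l+1,\underbrace{l,\ldots,l}_{h-2},l-1)\ \text{ if } r=0 .
\end{equation}
These degrees are as nearly equal as they can be without all being equal. The
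other side has $l+1$ vertices, and we call $h$ \emph{admissible} if
$\min(h,l+1)\le p$ and $\max(h,l+1)\le q$. We call $h$ \emph{exceptional} if
$r=0$ and $h\ge3$. Put
\begin{equation}\label{omega}
\omega(e,h)=
\begin{cases}
r(h-r)l & \text{if } r>0,\\
2(h-1)l-h & \text{if } r=0.
\end{cases}
\end{equation}
We prove that \emph{the extremal graphs are exactly the graphs $G_{e,h}$ for
which $h$ minimizes $\omega(e,h)$ over the admissible integers, a tie being
decided in favor of exceptional $h$}. The graph $G_{e,h}$ has the conjectured
form unless $h$ is exceptional, in which case it is the graph $K^{\pm}_{h,l}$
of \cite{CLW}. So graphs of this type are the only obstruction to
Conjecture~\ref{conj}, and the weak form is always true. The twin prime case
left open in \cite{CFW} also follows.

The paper is arranged as follows. In \S\ref{sec:prelim} we reduce the problem
to Ferrers diagrams and recall from \cite{BFP} an integer invariant $\beta$ of
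a diagram. In \S\ref{sec:standard} we compare the graphs $G_{e,h}$ with one
another. \S\ref{sec:upper} bounds $\beta$ from above for an optimal diagram.
\S\ref{sec:lower} bounds $\beta$ from below in terms of a nearest rectangle. In
\S\ref{sec:optimal} we show that these bounds leave only the graphs $G_{e,h}$.
\S\ref{sec:main} contains Theorem~\ref{main} and its consequences.

\section{Preliminaries}\label{sec:prelim}

Given integers $d_1\ge\cdots\ge d_m\ge1$, the (Ferrers) \emph{diagram} with
these row lengths is the set of \emph{cells}
\[
F=\{(i,j):\ 1\le i\le m,\ 1\le j\le d_i\}.
\]
It has $n=d_1$ columns, whose lengths we denote by $c_1\ge\cdots\ge c_n$. We
set $d_i=0$ for $i>m$ and $c_j=0$ for $j>n$. A \emph{line} is a row or a
column, $F\trans$ is the transposed diagram, and $R_{a,b}$ is the rectangle
with $a$ rows and $b$ columns. The \emph{chain graph} $G_F$ has vertices
$v_1,\ldots,v_m,w_1,\ldots,w_n$ and edges $v_iw_j$ for $(i,j)\in F$. It is
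connected and isomorphic to $G_{F\trans}$, and it is complete bipartite exactly
when $F$ is a rectangle.

Let $F$ have $e$ cells, and let $A$ be the $m\times n$ matrix with ones on $F$
and zeros elsewhere. The rank of $A$ is the number of distinct row lengths. Let
$\theta_1\ge\theta_2\ge\cdots\ge0$ be the eigenvalues of
$AA\trans=(\min(d_i,d_j))_{i,j=1}^m$. Then $\theta_1=\theta_1(F)=\lm(G_F)^2$
and $\sum_i\theta_i=e$. Define
\[
\delta(F)=e-\theta_1,\qquad \beta(F)=\sum_{i<j}\theta_i\theta_j .
\]
Both are invariant under transposition, and $\delta(F)>0$ if $F$ is not a
rectangle. We have
\begin{equation}\label{beta}
\beta(F)=\sum_{i'<i}d_i(d_{i'}-d_i)=\sum_{(i,j)\notin F}d_ic_j .
\end{equation}
The first expression, given in \cite[\S7]{BFP}, is the sum of the principal
$2\times2$ minors of $AA\trans$. The second follows from
$\sum_{j>d_i}c_j=\sum_{i'<i}(d_{i'}-d_i)$. In particular $\beta(F)$ is an
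integer.

\begin{theo}[{\cite[Theorem~3.1]{BFP}}]\label{chain}
Let $G$ be a bipartite graph without isolated vertices, and let $F$ be the
diagram whose row lengths are the degrees on one side of $G$. Then
$\lm(G)\le\lm(G_F)$, with equality only if $G$ is isomorphic to $G_F$.
\end{theo}

\begin{defn}
A nonrectangular diagram $F$ with $m$ rows and $n$ columns is \emph{optimal} if
$\theta_1(F)\ge\theta_1(F')$ for every nonrectangular diagram
$F'\subseteq R_{m,n}$ with $|F'|=|F|$.
\end{defn}

The transpose of an optimal diagram is optimal. The next statement is
essentially \cite[Corollary~3.6]{BFP}. We give a proof because graphs that are
regular on both sides need a separate argument.

\begin{prop}\label{reduce}
Every extremal graph in $\cK(p,q,e)$ is isomorphic to $G_F$ for some optimal
diagram $F\subseteq R_{p,q}$.
\end{prop}

\begin{proof}
Let $G$ be extremal, with sides of sizes $m\le p$ and $n\le q$. Suppose that
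all degrees on the first side equal $d$ and all degrees on the second equal
$c$. Then $\lm(G)^2=cd$, and $d<n$, $c<m$ because $G$ is not complete. Move the
cell $(m,d)$ of $R_{m,d}$ to $(1,d+1)$. The result is a diagram
$F'\subseteq R_{m,n}$, which is not a rectangle since $e\ge3$. The connected
graph $G_{F'}$ properly contains $K_{m-1,d}$, so $\theta_1(F')>(m-1)d\ge cd$.
This contradicts the extremality of $G$.

So the degrees on some side are not all equal. They are the row lengths or the
column lengths of a nonrectangular diagram $F\subseteq R_{m,n}$. As
$G_F\in\cK(p,q,e)$, Theorem~\ref{chain} shows that $G$ is isomorphic to $G_F$.
The extremality of $G$ implies that $F$ is optimal.
\end{proof}

\section{The Standard Diagrams}\label{sec:standard}

Let $2\le h<e$ and $e=hl+r$ with $0\le r<h$. Let $F_{e,h}$ be the diagram with
row lengths \eqref{rows}. It is not a rectangle, it has $h$ rows and $l+1$
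columns, and its chain graph is $G_{e,h}$. We call a diagram \emph{standard} if
it or its transpose is some $F_{e,h}$. If $r>0$, then $F_{e,h}$ has $l$ columns
of length $h$ and one of length $r$. Hence a nonrectangular diagram is standard
whenever all its columns but the last, or all its rows but the last, have the
same length.

\begin{prop}\label{stand}
We have $\beta(F_{e,h})=\omega(e,h)$. Moreover $\delta(F_{e,h})\le r(h-r)/h$ if
$r>0$, and $\delta(F_{e,h})\le 2(h-1)/h$ if $r=0$.
\end{prop}

\begin{proof}
The value of $\beta$ comes from substituting \eqref{rows} into \eqref{beta}.
The Rayleigh quotient of $AA\trans$ at the all-ones vector is $\sum_jc_j^2/h$,
so $\delta(F_{e,h})\le\sum_jc_j(h-c_j)/h$. If $r>0$, the only column shorter
than $h$ has length $r$. If $r=0$, there are two such columns, of lengths $h-1$
and $1$.
\end{proof}

The two polynomials in the next proposition are known; see
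\cite[Theorem~4.1]{BFP} and \cite[\S2]{CLW}.

\begin{prop}\label{poly}
Let $\omega=\omega(e,h)$ and $\theta_1=\theta_1(F_{e,h})$. Then
$\theta_1\ge e/2$, and the following hold.
\begin{enumerate}
\item If $h$ is not exceptional, then $\theta_1$ is the larger root of
$x^2-ex+\omega$, so that $\theta_1(e-\theta_1)=\omega$.
\item If $h$ is exceptional, then $\theta_1$ is the largest root of
$x^3-ex^2+\omega x-(\omega-e+2)$, and
$\omega-1<\theta_1(e-\theta_1)<\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
In the first case $A$ has rank two, so $\theta_1+\theta_2=e$ and
$\theta_1\theta_2=\omega$. In the second case $A$ has rank three. A nonzero
principal $3\times3$ minor of $AA\trans$ uses the first row, the last row and
one other row, and it equals $l-1$. Hence
\begin{equation}\label{gamma}
\gamma:=\theta_1\theta_2\theta_3=(h-2)(l-1)=\omega-e+2 .
\end{equation}
This gives the cubic, and therefore
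$\theta_1(e-\theta_1)=\omega-\gamma/\theta_1$. Since $h\ge3$ and $l\ge2$, we
have $0<\gamma<e-2$ and $e\ge6$. Proposition~\ref{stand} gives
$\theta_1>e-2>e/2$, and the claims follow.
\end{proof}

\section{Upper Estimates for $\beta$}\label{sec:upper}

In this section we show that a diagram that maximizes $\theta_1$ comes close to
minimizing $\beta$.

\begin{lem}\label{compare}
Let $F$ and $F'$ be diagrams with $e$ cells, where $F$ is not a rectangle and
$\theta_1(F)\ge\theta_1(F')$. Then
\[
\beta(F)<e\,\delta(F)\qquad\text{and}\qquad
\beta(F)<\beta(F')+\tfrac12\delta(F)^2 .
\]
\end{lem}

\begin{proof}
Let $\theta_i$ and $\theta_i'$ be the eigenvalues belonging to $F$ and $F'$,
and let $\delta=\delta(F)>0$. Then
\[
\beta(F)=\theta_1\delta+\sum_{2\le i<j}\theta_i\theta_j
<\theta_1\delta+\tfrac12\delta^2<e\delta .
\]
It remains to show that $\beta(F')\ge\theta_1\delta$. Since
$2\beta(F')=e^2-\sum_i(\theta_i')^2$, this is equivalent to
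$\sum_i(\theta_i')^2\le\theta_1^2+\delta^2$. The function $x^2+(e-x)^2$ has
minimum $e^2/2$ and increases for $x\ge e/2$. If $\theta_1'\ge e/2$, then
$\sum_i(\theta_i')^2\le(\theta_1')^2+(e-\theta_1')^2\le\theta_1^2+\delta^2$.
Otherwise $\sum_i(\theta_i')^2\le e\theta_1'<e^2/2\le\theta_1^2+\delta^2$.
\end{proof}

\begin{prop}\label{upper}
Let $F$ be an optimal diagram with $e$ cells, $m$ rows and $n$ columns, and
write $\beta=\beta(F)$, $\delta=\delta(F)$. Let $h\le m$ be an integer with
$e\le hn$, and let $e=hl+r$ with $0\le r<h$.
\begin{enumerate}
\item[(a)] If $r>0$, then $\delta\le\min(r,\,h-r,\,h/4)$, and
\[
\beta<\tfrac14eh,\qquad \beta<r(h-r)l+\tfrac12\delta^2 .
\]
\item[(b)] If $r=0$ and $l<n$, then $\delta\le h/2$ and
$\beta\le(h-1)(2l-1)$.
\item[(c)] If $r=0$ and $l=n$, then $\beta\le(2h-1)(l-1)$.
\end{enumerate}
\end{prop}

\begin{proof}
As $F$ is not a rectangle, $\max(m,n)<e<mn$. Hence $2\le h<e$. In cases (a) and
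(b) we have $l<n$, so $F_{e,h}\subseteq R_{m,n}$. Therefore
$\delta\le\delta(F_{e,h})$, and Lemma~\ref{compare} applies with $F'=F_{e,h}$.
Now (a) follows from Proposition~\ref{stand}. In case (b) we obtain
$\delta\le2(h-1)/h\le\min(2,h/2)$, and so $\beta<\omega(e,h)+2$. Since $\beta$
is an integer, $\beta\le\omega(e,h)+1=(h-1)(2l-1)$. In case (c) we have $h<m$,
and we apply (b) to $F\trans$ with $h$ and $l$ interchanged.
\end{proof}

\section{A Nearest Rectangle}\label{sec:lower}

Approximation by a complete bipartite graph is a familiar step in stability
arguments for \eqref{sqrte}; see for instance \cite[Lemma~4.3]{LLN}. Here we
need estimates that are valid for diagrams of every size.

Let $F$ be a diagram with $e$ cells, $m$ rows and $n$ columns, and let
$\beta=\beta(F)$. Choose $1\le a\le m$ and $1\le b\le n$ so that the symmetric
difference of $F$ and $R_{a,b}$ is as small as possible and, subject to this,
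$a+b$ is as small as possible. Then $(b,a)$ is such a choice for $F\trans$. We
call the cells of $R_{a,b}\setminus F$ \emph{holes}. A cell of $R_{a,b}$ lying
below or to the right of a hole is again a hole. Put
\[
k=|R_{a,b}\setminus F|,\qquad s=\sum_{j>b}c_j,\qquad t=\sum_{i>a}d_i,\qquad
u=s+t,\qquad g=e-ab=u-k .
\]

\begin{lem}\label{core}
We have $d_a\ge\frac{b+1}2$, $c_b\ge\frac{a+1}2$, $d_{a+1}\le\frac b2$ and
$c_{b+1}\le\frac a2$. Consequently a row contains at most $\frac{b-1}2$ holes,
a column contains at most $\frac{a-1}2$ holes, and $k\le\frac{ab}4$. If
$k\ge1$, then $a,b\ge3$.
\end{lem}

\begin{proof}
If $a<m$, replacing $a$ by $a+1$ changes the size of the symmetric difference
by $b-2\min(b,d_{a+1})$, and this must be nonnegative. If $a=m$, then
$d_{a+1}=0$. If $a>1$, replacing $a$ by $a-1$ changes the size by
$2\min(b,d_a)-b$, and this must be positive. If $a=1$, then $d_a=n\ge b$.
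Columns are treated in the same way. The bounds on the number of holes in a
line follow, and they force $a,b\ge3$ if there is a hole. Finally, if $(i,j)$
is a hole, then so are $(i,b)$ and $(a,j)$. Hence $k\le(a-1)(b-1)/4$.
\end{proof}

The lemma gives $2s\le a(n-b)$ and $2t\le b(m-a)$, that is,
\begin{equation}\label{room}
an-e\ge s-t+k,\qquad bm-e\ge t-s+k .
\end{equation}
Define
\begin{gather*}
H=\sum_{(i,j)\text{ a hole}}d_ic_j,\qquad
L=b\sum_{j>b}c_j(a-c_j)+a\sum_{i>a}d_i(b-d_i),\\
S=L-\frac{ab}2u+st
=b\sum_{j>b}c_j\Bigl(\frac a2-c_j\Bigr)
+a\sum_{i>a}d_i\Bigl(\frac b2-d_i\Bigr)+st .
\end{gather*}
By Lemma~\ref{core}, every term of the last expression is nonnegative, and
\begin{equation}\label{H}
H\ge\tfrac14(a+1)(b+1)k .
\end{equation}

\begin{prop}\label{lower}
We have
\begin{align}
\beta&\ge H+L-ku+st=H+u\Bigl(\frac{ab}2-k\Bigr)+S,\label{B0}\\
\beta&\ge\frac{(a+1)(b+1)}4\,k+\frac{ab}4\,u\ge\frac{ab}4(k+u),\label{B1}\\
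\beta&\ge\frac{ab}2\,x+(g-x)\Bigl(\frac{ab}2-k\Bigr)+S
\qquad\text{for all } x\le\max(a,b).\label{B2}
\end{align}
\end{prop}

\begin{proof}
We split the last sum in \eqref{beta} into four parts. The holes contribute
$H$. No cell with $i>a$ and $j>b$ lies in $F$, and these cells contribute $st$.
For fixed $j>b$, the cells $(i,j)\notin F$ with $i\le a$ contribute
\[
c_j\sum_{c_j<i\le a}d_i\ge c_j\bigl(b(a-c_j)-k\bigr).
\]
Similarly, for fixed $i>a$, the cells $(i,j)\notin F$ with $j\le b$ contribute
at least $d_i(a(b-d_i)-k)$. Adding up gives \eqref{B0}. Inequality \eqref{B1}
follows from \eqref{B0}, \eqref{H} and $k\le ab/4$.

For \eqref{B2}, note that $H+k(\frac{ab}2-k)\ge\frac{ab}2k\ge xk$, because
either $k=0$ or $a,b\ge3$. Substituting $u=k+g$ in \eqref{B0} gives
$\beta\ge xk+g(\frac{ab}2-k)+S$, which is \eqref{B2}.
\end{proof}

When there are few holes we need a finer estimate of $H$. Call two holes
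\emph{skew} if they do not lie on a common line. Let $\pi$ be the number of
unordered skew pairs, and let $\rho$ be the number of unordered pairs of holes
lying in a common row.

\begin{lem}\label{holes}
We have
\begin{equation}\label{Hfine}
H\ge k(a-k)(b-1)+2(b-a)\rho+(2b-1)\pi .
\end{equation}
If the holes do not all lie on one line, then $k\ge3$ and $\pi\ge k-2$. If they
meet at least three rows and at least three columns, then $\pi\ge k-1$.
\end{lem}

\begin{proof}
For a given hole, let $x$ and $y$ be the numbers of holes in its row and in its
column. With sums taken over all holes,
\[
H=\sum(b-x)(a-y),\qquad \sum x=k+2\rho,\qquad \sum y=k^2-2\rho-2\pi .
\]
Put $Z=\sum(x-1)(y-1)$. Then $\sum xy=Z+k^2-2\pi$, and expanding $H$ gives
\[
H=k(a-k)(b-1)+2(b-a)\rho+2(b-1)\pi+Z .
\]
The number $Z$ counts the triples formed by a hole, another hole in its row,
and another hole in its column. A skew pair $(i,j),(i',j')$ with $i<i'$ is
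completed to such a triple by the hole $(i',j)$. Hence $Z\ge\pi$, which proves
\eqref{Hfine}.

If the holes do not lie on one line, then $(a,b)$, $(a-1,b)$ and $(a,b-1)$ are
holes. The last two are skew, and each of the remaining $k-3$ holes is skew to
at least one of the three. So $\pi\ge k-2$. Under the last hypothesis,
$(a-2,b)$ and $(a,b-2)$ form one more skew pair.
\end{proof}

\section{The Optimal Diagrams}\label{sec:optimal}

This section is devoted to the following theorem.

\begin{theo}\label{structure}
Every optimal diagram is standard.
\end{theo}

In the five lemmas below $F$ is an optimal diagram, $\delta=\delta(F)$, and the
notation of \S\ref{sec:lower} is in force. We assume $a\le b$ only where we say
so.

\begin{lem}\label{neg}
If $a\le b$ and $g<0$, then $F$ is standard.
\end{lem}

\begin{proof}
Here $k>u$, so $a\ge3$. If $u=0$ and the holes lie on one line, then $F$ is
standard. We assume that this is not the case and derive a contradiction. Write
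$e=al+r$ with $0\le r<a$. Then $l\le b-1<n$, and we use
Proposition~\ref{upper} with $h=a$.

\emph{Case 1: $r=0$.} Then $k-u$ is a positive multiple of $a$, and
\begin{equation}\label{neg1}
\beta\le(a-1)(2b-3).
\end{equation}
If $k+u\ge a+2$, then \eqref{B1} and $k\ge a$ give
\[
\beta\ge\tfrac b4\bigl(a(k+u)+k\bigr)\ge\tfrac b4(a^2+3a)>2b(a-1),
\]
contrary to \eqref{neg1}. Hence $u=0$ and $k=a$. A column contains fewer than
$a/2$ holes, so the holes meet at least three columns. Thus row $a$ contains at
least three holes, and $\rho\ge3$. By Lemma~\ref{holes}, $\pi\ge a-2$. If
$b=a$, the holes also meet at least three rows, and then $\pi\ge a-1$. So
whether $b>a$ or $b=a$, \eqref{Hfine} yields
\[
\beta\ge H\ge2(b-a)+(2b-1)(a-2)+2=(a-1)(2b-3)+1,
\]
again contrary to \eqref{neg1}.

\emph{Case 2: $r>0$.} Now $\beta<ea/4<a^2b/4$, so \eqref{B1} gives $k+u<a$.
Hence $l=b-1$ and $r=a-k+u$, and
\begin{equation}\label{neg2}
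\beta<r(a-r)(b-1)+\tfrac12\delta^2,\qquad \delta\le\min(k-u,\ a-k+u).
\end{equation}
If $u=0$, then $3\le k<b$, and Lemma~\ref{holes} gives
\[
\beta-r(a-r)(b-1)\ge(2b-1)(k-2)>2k\cdot\tfrac k3>\tfrac12\delta^2,
\]
contrary to \eqref{neg2}.

Let $u\ge1$. For $j>b$ we have $c_j\le u$, and for $i>a$ we have
$a(b-d_i)\ge ab-au\ge b(a-u)$. Thus $L\ge bu(a-u)$. Since $k<a-u$, it follows
that $L-ku\ge(b-1)u(a-u)$. By \eqref{B0} and \eqref{Hfine},
\[
\beta\ge(b-1)\bigl(k(a-k)+u(a-u)\bigr)=r(a-r)(b-1)+2u(a-k)(b-1).
\]
The last term is at least $\delta^2$, because $\delta\le a-k+u\le2u(a-k)$ and
$\delta\le k-u\le b-1$. This contradicts \eqref{neg2}.
\end{proof}

\begin{lem}\label{zero}
If $g=0$, then $F$ is standard.
\end{lem}

\begin{proof}
Since $F$ is not a rectangle, $k=u\ge1$, and so $a,b\ge3$. If $k=1$, then
$F=F_{e,a}$ or $F\trans=F_{e,b}$. Suppose that $k\ge2$. Parts (b) and (c) of
Proposition~\ref{upper}, with $h=a$ and $l=b$, give
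\begin{equation}\label{zero1}
\beta\le2ab-a-b+1-\min(a,b)\le2ab-a-b-2 .
\end{equation}
By \eqref{B0} we have $\beta\ge H+k(\frac{ab}2-k)$, and the last term increases
with $k$ for $k\le ab/4$. If $k\ge3$, we obtain
\[
\beta\ge\tfrac34(a+1)(b+1)+\tfrac32ab-9\ge2ab-\tfrac32,
\]
contrary to \eqref{zero1}. If $k=2$, we may transpose so that both holes lie in
row $a$. Then $b\ge5$ by Lemma~\ref{core}, and $H=2(a-1)(b-2)$. Hence
\[
\beta\ge3ab-4a-2b=(2ab-a-b-2)+(a-1)(b-3)-1,
\]
which also contradicts \eqref{zero1}.
\end{proof}

\begin{lem}\label{small}
Let $a\le b$ and $0<g<b$. If $s=0$ or $g<a$, then $F$ is standard.
\end{lem}

\begin{proof}
Put $(z,z')=(a,b)$ if $s>0$, and $(z,z')=(b,a)$ if $s=0$. Then $0<g<z$. We
claim that
\begin{equation}\label{small1}
\Delta:=\beta-z'g(z-g)<\tfrac12\delta^2,\qquad \delta\le g,\qquad
\delta\le\tfrac{a+1}2\le a .
\end{equation}
If $s>0$, then $n\ge b+1$, and this is Proposition~\ref{upper}(a) with $h=a$.
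If $s=0$, then $n=b$ and $t>0$, so $m\ge a+1$. The first two inequalities then
follow from Proposition~\ref{upper}(a), applied to $F\trans$ with $h=b$. The
third follows from part (a) or (b), applied to $F$ with $h=a+1$, because
$e<(a+1)n$.

Let $x_1,\ldots,x_w\ge1$ be the lengths of the nonempty columns $j>b$ and rows
$i>a$, so that $\sum_\alpha x_\alpha=u$. Put $z_\alpha=b$ if the $\alpha$-th
of these lines is a column, and $z_\alpha=a$ if it is a row. Then
$a\le z_\alpha\le z'$, and
\[
L=\sum_\alpha f_\alpha(x_\alpha),\qquad\text{where }
f_\alpha(x)=abx-z_\alpha x^2 .
\]
By Lemma~\ref{core}, $2z_\alpha x_\alpha\le ab$. Therefore
$f_\alpha(x)-f_\alpha(x-1)=ab-z_\alpha(2x-1)\ge a$ for $1\le x\le x_\alpha$.
Choose integers $0\le y_\alpha\le x_\alpha$ with $\sum_\alpha y_\alpha=u-k=g$.
Then
\begin{equation}\label{small2}
L\ge ka+abg-z'\sum_\alpha y_\alpha^2
=ka+z'g(z-g)+z'\sum_\alpha y_\alpha(g-y_\alpha).
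\end{equation}

\emph{Case 1: $k=0$.} Here $y_\alpha=x_\alpha$. If $w=1$, then $F$ is standard.
If $w\ge2$, then $g-y_\alpha\ge1$ for all $\alpha$. So \eqref{B0} and
\eqref{small2} give $\Delta\ge z'g\ge ag\ge\delta^2$, contrary to
\eqref{small1}.

\emph{Case 2: $k\ge1$ and $u\le z$.} Now $a\ge3$ and $u\le b$. By \eqref{B0},
\eqref{H} and \eqref{small2},
\[
\Delta\ge k\Bigl(\frac{(a+1)(b+1)}4+a-b\Bigr)
=k\,\frac{(a+1)^2+(b-a)(a-3)}4\ge\delta^2,
\]
contrary to \eqref{small1}.

\emph{Case 3: $k\ge1$ and $u>z$.} By \eqref{B1},
$\beta\ge\frac{ab}4(z+2)=\frac14z'z^2+\frac{ab}2$. As $g(z-g)\le z^2/4$, we get
$\Delta\ge ab/2\ge\delta^2/2$, contrary to \eqref{small1}.
\end{proof}

\begin{lem}\label{middle}
If $a\le g<b$ and $s>0$, then $e\le an$.
\end{lem}

\begin{proof}
Suppose that $e>an$. From $s>0$ we get $n>b$ and $a\ge2c_{b+1}\ge2$. Hence
$g>a(n-b)\ge a$. By \eqref{room} we have $t>s\ge1$. Therefore $m\ge a+1$ and
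$S\ge st\ge u-1\ge g-1\ge a$. Taking $x=g$ in \eqref{B2} gives
\begin{equation}\label{mid1}
\beta\ge\tfrac12abg+a .
\end{equation}
Apply Proposition~\ref{upper} with $h=a+1$, noting that $e<hb<hn$. If $h$ does
not divide $e$, then $\beta<\frac14(a+1)^2b\le\frac12abg$, contrary to
\eqref{mid1}. If $e=hl$, then $\beta\le a(2l-1)$, and \eqref{mid1} gives
$bg+4\le4l$. Since $l<b$, this forces $g\le3$, so $g=3$ and $a=2$. But then
$4l=\frac83b+4<3b+4$, a contradiction.
\end{proof}

\begin{lem}\label{large}
If $g\ge a$ and $e\le an$, then $F$ is standard.
\end{lem}

\begin{proof}
The hypotheses give $n>b$, so $s\ge1$ and $a\ge2$. Taking $x=a$ in \eqref{B2},
we have
\begin{equation}\label{large1}
\beta\ge\frac{a^2b}2+(g-a)\Bigl(\frac{ab}2-k\Bigr)+S .
\end{equation}
In particular $\beta\ge\frac{ab}4(a+g)\ge\frac14ea$. By
Proposition~\ref{upper}(a) with $h=a$, the number $a$ must divide $e$. Write
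$g=\nu a$ and $l=b+\nu$, where $\nu\ge1$ and $l\le n$. The other two parts of
that proposition give
\begin{equation}\label{large2}
\beta\le
\begin{cases}
(a-1)(2b+2\nu-1)&\text{if } l<n,\\
(2a-1)(b+\nu-1)&\text{if } l=n.
\end{cases}
\end{equation}

\emph{Case 1: $a=2$.} Then $k=0$ and $s+t=2\nu$. If $t=0$, then $F$ has two
rows and is standard. If $s=t=1$, then $F$ has row lengths $b+1,b,1$, and
$F\trans=F_{e,b+1}$. Otherwise $t\ge1$ and $\nu\ge2$, and $b\ge2d_3\ge2$. By
\eqref{B0},
\[
\beta\ge2\nu b+st\ge2\nu b+2\nu-1 .
\]
This exceeds $2b+2\nu-1$. It also exceeds $3(b+\nu-1)$, the difference being
$(2\nu-3)b-\nu+2\ge3\nu-4>0$. This contradicts \eqref{large2}.

\emph{Case 2: $a\ge3$.} We show that this case does not occur. First we claim
that
\begin{equation}\label{large3}
\text{if } b=1,\ \text{ then } a\ge4 \text{ and } S>1 .
\end{equation}
Indeed, if $b=1$, then $k=t=0$ and $s=e-a$. For $j\le n$ the rectangle
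$R_{c_j,j}$ is contained in $F$, so the choice of $(a,b)$ gives
$e-jc_j\ge e-a$, that is, $c_j\le a/j$. Thus $c_2+c_3<a\le s$. It follows that
$c_3\ge c_4\ge1$ and $a\ge4$. Also
$S\ge(\frac a2-c_3)+(\frac a2-c_4)\ge\frac a6+\frac a4>1$. This proves
\eqref{large3}.

So $ab\ge4$ for every value of $b$, and $ab\ge9$ if $k\ge1$. Since $k\le ab/4$,
we have $\frac{ab}2-k\ge2$. Hence \eqref{large1} gives
$\beta\ge\frac12a^2b+2a(\nu-1)+S$. Both bounds in \eqref{large2} are linear in
$\nu$ with slope less than $2a$. Therefore $\frac12a^2b+S$ is at most
$(a-1)(2b+1)$ if $l<n$, and at most $(2a-1)b$ if $l=n$. Equivalently,
\begin{equation}\label{large4}
X:=\tfrac12b(a-2)^2+S\le
\begin{cases}
a-1&\text{if } l<n,\\
b&\text{if } l=n.
\end{cases}
\end{equation}
If $b=1$, then \eqref{large3} gives $X>(a-2)+1=a-1>b$. If $b\ge2$ and $a\ge4$,
then $X\ge(a-2)^2>a-1$ and $X\ge2b>b$. Both contradict \eqref{large4}.

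There remains $a=3$, $b\ge2$. Then $c_j=1$ for $b<j\le n$, so $s=n-b$ and
$X\ge\frac b2(1+s)+st$. If $l<n$, then $s\ge2$ and $X\ge3>a-1$. If $l=n$, then
$e=an$, so $t\ge s\ge1$ by \eqref{room}, and $X\ge b+1$. Again \eqref{large4}
is contradicted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Transposing if necessary, assume that $a\le b$. Lemmas~\ref{neg} and \ref{zero}
cover $g\le0$. Let $0<g<b$. If $s=0$ or $g<a$, then Lemma~\ref{small} applies.
Otherwise $e\le an$ by Lemma~\ref{middle}, and Lemma~\ref{large} applies.
Finally let $g\ge b$. Adding the two inequalities \eqref{room} shows that
$e\le an$ or $e\le bm$. So Lemma~\ref{large} applies to $F$ or to $F\trans$.
\end{proof}

\section{A Solution of Problem~\ref{prob}}\label{sec:main}

Recall that an integer $h$ with $2\le h<e$ is admissible if the smaller of $h$
and $\lfloor e/h\rfloor+1$ is at most $p$ and the larger is at most $q$. It is
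exceptional if $h\ge3$ and $h$ divides $e$.

\begin{theo}\label{main}
Let $2\le p\le q$ and $3\le e<pq$. Let $\omega$ be the minimum of the numbers
$\omega(e,h)$ in \eqref{omega} over all admissible $h$, and call an admissible
$h$ a \emph{minimizer} if $\omega(e,h)=\omega$.
\begin{enumerate}
\item Suppose that no minimizer is exceptional. Then the extremal graphs in
$\cK(p,q,e)$ are, up to isomorphism, exactly the graphs $G_{e,h}$ with $h$ a
minimizer, and
\[
\max_{G\in\cK(p,q,e)}\lm(G)^2=\frac{e+\sqrt{e^2-4\omega}}2 .
\]
Every extremal graph has the form described in Conjecture~\ref{conj}.
\item Suppose that some minimizer is exceptional. Then the extremal graphs are,
up to isomorphism, exactly the graphs $G_{e,h}$ with $h$ an exceptional
minimizer, and $\max_{G\in\cK(p,q,e)}\lm(G)^2$ is the largest root of
\[
x^3-ex^2+\omega x-(\omega-e+2).
\]
No extremal graph has the form described in Conjecture~\ref{conj}.
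\end{enumerate}
\end{theo}

\begin{proof}
The graph $G_{e,h}$ is isomorphic to a member of $\cK(p,q,e)$ exactly when $h$
is admissible. Admissible integers exist, since $\min(p,e-1)$ is one. By
Proposition~\ref{reduce} and Theorem~\ref{structure}, every extremal graph is
isomorphic to $G_{e,h}$ for an admissible $h$. It remains to compare these
graphs.

By Proposition~\ref{poly} they all have $\theta_1\ge e/2$, so maximizing
$\theta_1$ amounts to minimizing $\theta_1(e-\theta_1)$. This quantity equals
the integer $\omega(e,h)$ if $h$ is not exceptional, and it lies strictly
between $\omega(e,h)-1$ and $\omega(e,h)$ if $h$ is exceptional. Hence only
minimizers give extremal graphs, and an exceptional minimizer gives a larger
eigenvalue than a nonexceptional one. Two minimizers of the same kind have the
same polynomial in Proposition~\ref{poly}, and so the same eigenvalue. This
determines the extremal graphs and the maximum.

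If $h$ is not exceptional, then deleting the last column of $F_{e,h}$ (when
$r>0$) or its last row (when $h=2$) leaves a rectangle. So $G_{e,h}$ has the
conjectured form. If $h$ is exceptional, then the matrix $A$ has rank three,
whereas for a graph of the conjectured form it has rank at most two.
\end{proof}

\begin{corol}\label{holds}
Conjecture~\ref{conj} is true for $(p,q,e)$ under either of the following
conditions:
\begin{enumerate}
\item $e$ is not a product $ab$ of positive integers $a\le p$ and $b\le q$;
\item $e\equiv\pm1\pmod h$ for some admissible $h$.
\end{enumerate}
\end{corol}

\begin{proof}
Under the first condition no admissible integer divides $e$. Under the second,
$\omega(e,h)=(h-1)l\le e-1-l\le e-2$, while \eqref{gamma} shows that
$\omega(e,h')\ge e-1$ for every exceptional $h'$.
\end{proof}

The second condition includes all the triples of \cite[Theorem~8.1]{BFP};
compare \cite{CFW}. The first shows that, for $p=q\to\infty$, the conjecture
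fails for only $o(p^2)$ values of $e$, since the $p\times p$ multiplication
table has $o(p^2)$ distinct entries \cite{Erd}. It also gives the weak form of
the conjecture.

\begin{corol}\label{weak}
Let $2\le p\le q$ and $3\le e<pq$. Let $G$ maximize $\lm$ among all subgraphs
of $K_{p,q}$ with $e$ edges and no isolated vertices. Then $G$ is complete
bipartite, or becomes complete bipartite when one vertex is deleted.
\end{corol}

\begin{proof}
If $K_{p,q}$ has a complete bipartite subgraph with $e$ edges, use the case of
equality in \eqref{sqrte}. Otherwise $G$ is extremal in $\cK(p,q,e)$, and the
first condition of Corollary~\ref{holds} is satisfied.
\end{proof}

Next we settle the case left open in \cite{CFW}.

\begin{corol}\label{twin}
Let $e-1$ and $e+1$ be primes. Among the noncomplete bipartite graphs with $e$
edges and no isolated vertices, the maximum of $\lm^2$ is
$\frac12\bigl(e+\sqrt{e^2-4e+8}\bigr)$. Up to isomorphism, it is attained
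exactly by $G_{e,2}$, by $G_{e,e-1}$ and, if $e\equiv2\pmod4$, by $G_{e,4}$.
\end{corol}

\begin{proof}
Take $p=q=e$, so that every $h$ with $2\le h<e$ is admissible. Note that $e$ is
even. If $r=0$, then $\omega(e,h)=e-2+(h-2)(l-1)\ge e-2$, with equality exactly
for $h=2$. If $r=1$, then $h=e-1$ and $\omega(e,h)=e-2$. The value $r=h-1$ does
not occur, since $e+1$ is prime. If $2\le r\le h-2$, then
\[
\omega(e,h)-(e-2)=l(r-1)(h-r-2)+(l-1)(r-2)\ge0 .
\]
Equality requires $h=r+2$, together with $l=1$ or $r=2$. For $l=1$ we get the
transpose of $F_{e,2}$. For $r=2$ we get $h=4$ and $e\equiv2\pmod4$. Now apply
Theorem~\ref{main} with $\omega=e-2$.
\end{proof}

We close with three examples, listing $\omega(e,h)$ for all admissible $h$.
\[
\begin{array}{c|ccccc}
(p,q,e)&h=3&h=4&h=5&h=6&h=7\\ \hline
(3,6,15)&17&&&18&\\
(4,7,19)&12&12&12&15&20\\
(4,7,22)&&20&&24&18
\end{array}
\]
The first triple is one of the counterexamples of \cite{CLW}, and
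Theorem~\ref{main} shows that $G_{15,3}$ is its only extremal graph. The second
has two nonisomorphic extremal graphs, $G_{19,3}$ and
$G_{19,4}\cong G_{19,5}$. For the third, the only extremal graph is $G_{22,7}$,
whose added vertex lies on the smaller side. So one cannot always place that
vertex on the larger side, as was proposed in Conjecture~6.1 of the arXiv
version of \cite{LW}.

\end{document}
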